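\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\DeclareMathOperator{\Info}{Info}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\be}{\mathbf e}
\newcommand{\la}{\lambda}

\title{Classical simulations of quantum channels with bounded excess information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\bf
Frenkel proved that a noisy $n$-level quantum channel can be simulated by an equally noisy $n$-state classical channel. We show that the simulation can also be made to carry, on average over the shared randomness, at most $1/e$ nats more mutual information than the channel it simulates, for all input distributions at once. The constant $1/e$ is optimal. We also give a negative answer to Frenkel's question whether every term of a simulation can be made to obey Holevo's bound.
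\end{abstract}

\section*{Introduction}

A sender who holds an input $j\in[l]$ prepares an $n$-level quantum system in a state $\rho_j$. A receiver measures it with a POVM $E_1,\dots,E_k$ and outputs the result $i\in[k]$. This gives the \emph{quantum transition matrix} $A=(a_{ij})=(\tr E_i\rho_j)$ \emph{of level $n$}. A \emph{classical simulation with $n$ states} is a convex decomposition
\[
A=\sum_\la p_\la T_\la X_\la .
\]
Here $\la$ is the shared randomness, the encoder $X_\la$ is an $n\times l$ stochastic matrix, and the decoder $T_\la$ is a $k\times n$ stochastic 0-1 matrix. Frenkel and Weiner \cite{FW} proved that such a simulation always exists. The main result of Frenkel \cite[Theorem 2.4]{F} is that it can \emph{preserve noise}: the $j$-th column of every $X_\la$ can be taken to be a convex combination of permutations of the spectrum of $\rho_j$.

Let the input have distribution $q$, and write $\Info(A,q)$ for the mutual information between input and output. Holevo's inequality \cite{H} states that
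\[
\Info(A,q)\le\chi:=S\Big(\sum_jq_j\rho_j\Big)-\sum_jq_jS(\rho_j).
\]
It is natural to ask how much information the classical messages of a simulation must carry. By convexity and data processing, $\sum p_\la\Info(X_\la,q)\ge\Info(A,q)$. Preservation of noise gives the upper bound $\log n-\sum q_jS(\rho_j)$, which for pure states is the trivial bound $\log n$. In \cite[Section 4]{F}, Frenkel asks whether $A$ is always a convex combination of stochastic matrices $A_\la$ with at most $n$ nonzero rows, each satisfying $\Info(A_\la,q)\le\chi$.

Our main result, Theorem~\ref{main}, provides a noise-preserving simulation with $n$ states such that
\begin{equation}\label{intro}
\sum_\la p_\la\Info(X_\la,q)\le\Info(A,q)+\frac1e\le\chi+\frac1e\qquad\text{for every }q.
\end{equation}
The excess is thus less than $0.54$ bits, whatever the dimension. No constant smaller than $1/e$ works in the first inequality, even if the noise condition is dropped and the simulation may depend on $q$ (Theorem~\ref{sharp}). The averaging over $\la$ cannot be dropped either: $\chi$ may be arbitrarily small while every decomposition has a term carrying almost $\log n$ nats (Theorem~\ref{counter}). This answers Frenkel's question in the negative. We do not decide whether the \emph{average} can always be brought down to $\chi$.

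Much of the later work on \cite{FW,F} concerns the number of classical states needed for various channels and state spaces; see \cite{DC,BF}. In another direction, \cite{PMP} shows that concealment constraints on the preparations cannot in general be preserved by a simulation. We know of no earlier dimension-free bound like \eqref{intro}. Our excess is a relative of the excess functional information of Li and El Gamal \cite{LE} (see also \cite{Li}). There the output must be a function of the input and the shared randomness, but the number of messages is unrestricted.

Our shared randomness is the mixed discriminant distribution of \cite{FW,F}. Section~\ref{dom} compares it with independent sampling, and Section~\ref{ent} contains the entropy estimates. The main theorem is proved in Section~\ref{quantum}, without using the simulation theorems of \cite{FW,F}. Section~\ref{limits} gives the two negative results, and Section~\ref{future} states what remains open.

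\bigskip\noindent
{\bf Notations and terminology.}
We put $[k]=\{1,\dots,k\}$ and write $\be_i$ for the standard basis vectors. The simplex of probability vectors in $\R^n$ is $\Delta_n$, and a matrix is \emph{stochastic} if its columns are probability vectors. A \emph{POVM} is a sequence of positive semidefinite matrices with sum $\mathbf 1$. A \emph{density matrix} is positive semidefinite with trace 1.

Logarithms are natural, $H$ is Shannon entropy, and $S$ is von Neumann entropy. Thus $\Info(A,q)=H(Aq)-\sum_jq_jH(A\be_j)$. Terms of the form $0\log(\cdot)$ are zero.

For $x,\mu\in\Delta_n$, we write $x\prec\mu$ if $x$ is a convex combination of permutations of $\mu$. Equivalently, for every $s$, the sum of any $s$ coordinates of $x$ is at most the sum of the $s$ largest coordinates of $\mu$ \cite[Chapter II]{HLP}.

The $r$-th elementary symmetric polynomial is $\sigma_r$. For $I=(i_1,\dots,i_n)\in[k]^n$ and $t\in\R^k$, we put $t_I=(t_{i_1},\dots,t_{i_n})$. The $k\times n$ matrix with columns $\be_{i_1},\dots,\be_{i_n}$ is $T_I$.

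\section{Mixed discriminants vs.\ independent sampling}\label{dom}

Fix a POVM $E_1,\dots,E_k\in M_n(\C)$. Discarding zero effects, we may assume that all the numbers $\tau_i=\tr E_i$ are positive. Let $D$ be the \emph{mixed discriminant}, i.e., the symmetric multilinear form with $D(E,\dots,E)=\det E$. Following \cite{FW}, put
\[
p_I=D(E_{i_1},\dots,E_{i_n})\qquad(I\in[k]^n).
\]
These numbers are nonnegative \cite[Lemma 2(vi)]{B}, and multilinearity gives
\begin{equation}\label{gen}
\sum_Ip_Iw_{i_1}\cdots w_{i_n}=\det(w_1E_1+\dots+w_kE_k).
\end{equation}
Evaluating and differentiating at $w=(1,\dots,1)$, we obtain
\begin{equation}\label{marg}
\sum_Ip_I=1,\qquad\sum_Ip_I\,|\{m:i_m=i\}|=\tau_i.
\end{equation}

We say that a symmetric function $f:[k]^n\to\R$ is of \emph{negative type} if
\[
\sum_{i,i'}c_i\bar c_{i'}f(i,i',i_3,\dots,i_n)\le0
\]
for all $i_3,\dots,i_n$ and all complex $c_1,\dots,c_k$ with sum zero. For $n=1$, the condition is void.

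\begin{Lemma}\label{neg}
For $t\in(0,\infty)^k$ and $r\in[n]$, the function $I\mapsto\log\sigma_r(t_I)$ is of negative type.
\end{Lemma}

\begin{proof}
Fix $i_3,\dots,i_n$ and put $x=t_i$, $y=t_{i'}$. Then $\sigma_r(t_I)=\alpha_0+\alpha_1(x+y)+\alpha_2xy$, where $\alpha_s=\sigma_{r-s}(t_{i_3},\dots,t_{i_n})$. For real $g$, a kernel $g(x)+g(y)$ contributes zero to the quadratic form in question, and a kernel $-g(x)g(y)$ contributes a nonpositive amount. For $r=1$, the claim therefore follows from
\[
\log(\alpha_0+x+y)=\int_0^\infty\big(e^{-s}-e^{-s\alpha_0}e^{-sx}e^{-sy}\big)\frac{ds}s.
\]
For $r\ge2$, we have $\alpha_2>0$, and $d=\alpha_1^2-\alpha_0\alpha_2\ge0$ by Newton's inequality. With $g(x)=\alpha_2x+\alpha_1$, we get $\alpha_2\sigma_r(t_I)=g(x)g(y)-d>0$, so
\[
\log\sigma_r(t_I)=\log g(x)+\log g(y)-\log\alpha_2-\sum_{s\ge1}\frac{d^s}{s\,g(x)^sg(y)^s}.\qedhere
\]
\end{proof}

Let $\Pi\in M_n(\C)$ be an orthogonal projection of rank $r\ge1$. It defines probability distributions $a$ and, if $r<n$, also $b$ on $[k]$ by
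\begin{equation}\label{ab}
a_i=\frac{\tr E_i\Pi}r,\qquad b_i=\frac{\tr E_i(\mathbf 1-\Pi)}{n-r}.
\end{equation}
The next lemma is modelled on Hadamard's determinant inequality. Other comparisons of negatively dependent distributions with independent sampling can be found in \cite{QS}.

\begin{Lemma}\label{compare}
Let $\xi_1,\dots,\xi_n$ be independent, the first $r$ with distribution $a$ and the others with distribution $b$. If $f$ is of negative type, then
\[
\sum_Ip_If(I)\ge\E f(\xi_1,\dots,\xi_n).
\]
\end{Lemma}

\begin{proof}
Define a linear functional $\F$ on forms of degree $n$ in the real variables $w_1,\dots,w_k$ by $\F(w_{i_1}\cdots w_{i_n})=f(I)$. Call a complex linear form \emph{balanced} if its coefficients sum to zero. The hypothesis says that
\begin{equation}\label{bal}
\F(g\,|\ell|^2)\le0
\end{equation}
whenever $\ell$ is balanced and $g$ is a form of degree $n-2$ with nonnegative coefficients.

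Work in an orthonormal basis whose first $r$ members span the range of $\Pi$, and put $W=\sum w_iE_i$. Since $\sum E_i=\mathbf 1$, the off-diagonal entries of $W$ are balanced. The diagonal entries $\ell_1,\dots,\ell_n$ have nonnegative coefficients summing to 1.

Let $W_m$ be the submatrix of $W$ with rows and columns $m,\dots,n$. For $m<n$, let $h$ be the part of the first column of $W_m$ below the diagonal. Then
\[
\det W_m=\ell_m\det W_{m+1}-h^*(\adj W_{m+1})h.
\]
As the $E_i$ are positive semidefinite, we can write $W_{m+1}=\sum_\nu w_{i(\nu)}v_\nu v_\nu^*$ with constant vectors $v_\nu$. The Cauchy--Binet formula, applied to the coefficient of $\epsilon$ in $\det(W_{m+1}+\epsilon hh^*)$, yields
\[
h^*(\adj W_{m+1})h=\sum_{|B|=n-m-1}\Big(\prod_{\nu\in B}w_{i(\nu)}\Big)\big|\det\big(h,(v_\nu)_{\nu\in B}\big)\big|^2.
\]
Each determinant on the right is a balanced linear form. So \eqref{bal} gives
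\[
\F(\ell_1\cdots\ell_{m-1}\det W_m)\ge\F(\ell_1\cdots\ell_m\det W_{m+1}).
\]
Chaining these inequalities and using \eqref{gen}, we get $\sum p_If(I)\ge\F(\ell_1\cdots\ell_n)$.

Next, $\ell\ell'=\big(\frac{\ell+\ell'}2\big)^2-\big(\frac{\ell-\ell'}2\big)^2$. By \eqref{bal}, replacing two of the $\ell_m$ by two copies of their mean does not increase $\F(\ell_1\cdots\ell_n)$. Do this repeatedly to the two most distant of $\ell_1,\dots,\ell_r$. The sum of their squared distances from their average decreases geometrically, so they all converge to that average, which is $\sum a_iw_i$. In the same way, we may replace each of $\ell_{r+1},\dots,\ell_n$ by $\sum b_iw_i$. The value of $\F$ on the resulting product is $\E f(\xi_1,\dots,\xi_n)$.
\end{proof}

\section{Entropy of a hidden sample}\label{ent}

The constant $1/e$ comes from the following inequality.

\begin{Lemma}\label{scalar}
Let $\Phi$ be a concave $C^1$ function on $[0,\infty)$ with $\Phi(0)=0$ and $0<\Phi'\le1$. Then
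\[
\int_0^\infty\Phi'(s)\big(e^{-\Phi(s)}-e^{-s}\big)\frac{ds}s\le\frac1e.
\]
\end{Lemma}

\begin{proof}
Substitute $v=\Phi(s)$ and put $y(v)=v/s$. For $v\ge\sup\Phi$, put $y(v)=0$. Then $y:(0,\infty)\to[0,1]$ is nonincreasing, and our integral equals $\int_0^\infty h(v,y(v))\,dv$, where
\[
h(v,z)=\frac zv\big(e^{-v}-e^{-v/z}\big),\qquad h(v,0)=0.
\]
By Frullani's formula, $\int_0^\infty h(v,z)\,dv=z\log(1/z)$, which is $1/e$ for $z=1/e$. For $0<z<1$, the partial derivative
\[
h_z(v,z)=\frac{e^{-v}-e^{-v/z}}v-\frac{e^{-v/z}}z
\]
satisfies $\int_0^\infty h_z\,dv=\log(1/z)-1$ and $\int_0^\infty|h_z|\,dv\le\log(1/z)+1$. Fubini's theorem therefore gives
\begin{equation}\label{fub}
\int_0^\infty h(v,y(v))\,dv-\frac1e=\int_{1/e}^1\int_{y(v)>z}h_z\,dv\,dz-\int_0^{1/e}\int_{y(v)<z}h_z\,dv\,dz.
\end{equation}

The sign of $h_z$ is that of $v(1/z-1)-\log(1+v/z)$. As a function of $v$, this is convex, vanishes at 0 with derivative $-1$, and tends to $+\infty$. Hence $h_z(\cdot,z)$ is first negative and then positive. For $z>1/e$, its total integral is negative, so its integral over any initial segment of $(0,\infty)$ is $\le0$. For $z<1/e$, its total integral is positive, so its integral over any final segment is $\ge0$. Since $y$ is nonincreasing, the inner integrals in \eqref{fub} are of these two kinds, respectively. Thus \eqref{fub} is $\le0$.
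\end{proof}

\begin{Lemma}\label{hidden}
Let $a,b\in\Delta_k$ have positive entries, and let $m,N\ge1$. Take $m$ samples from $a$ and $N$ samples from $b$, all independent, and shuffle them uniformly to get a list $\zeta\in[k]^{m+N}$. Let $\pi_s$ be the position of the $s$-th sample from $a$. Then
\[
H(\pi_m\mid\zeta)\ge\sum_ia_i\log\Big(m+\frac{Nb_i}{a_i}\Big)-\frac1e.
\]
\end{Lemma}

\begin{proof}
Put $\theta_i=ma_i/(Nb_i)$. Give colour $s$ to the $s$-th sample from $a$, and give an independent uniform colour from $[m]$ to each sample from $b$. Consider a list $\zeta$, a colouring of the positions, and positions $\pi_1,\dots,\pi_m$ of colours $1,\dots,m$. The probability of this outcome is a constant times
\[
\prod_{\nu=1}^{m+N}b_{\zeta_\nu}\prod_{s=1}^m\theta_{\zeta_{\pi_s}}.
\]
Let $\mathcal P$ be the partition of the positions into the $m$ colour classes, with the colours forgotten. Given $\zeta$ and $\mathcal P$, the class containing $\pi_m$ is therefore uniformly distributed. Within that class, the probability of $\pi_m=\nu$ is proportional to $\theta_{\zeta_\nu}$. Hence
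\[
H(\pi_m\mid\zeta)\ge H(\pi_m\mid\zeta,\mathcal P)=\log m+\E\log\frac{\theta+Z}\theta,
\]
where $\theta$ is the value of $\theta_i$ at the $m$-th sample from $a$, and $Z$ is the sum of the values of $\theta_i$ at the samples from $b$ of colour $m$. Note that $\theta$ and $Z$ are independent.

The sum over $i$ in the lemma equals $\log m+\E\log((\theta+1)/\theta)$. So we need to show that
\begin{equation}\label{lap}
\E\log\frac{\theta+1}{\theta+Z}=\int_0^\infty\E e^{-s\theta}\,\big(\E e^{-sZ}-e^{-s}\big)\frac{ds}s
\end{equation}
is at most $1/e$. Put $\Phi(s)=\sum_ia_i(1-e^{-s\theta_i})/\theta_i$. Then $\Phi'(s)=\E e^{-s\theta}$, and
\[
\E e^{-sZ}=\Big(1-\frac1m\sum_ib_i(1-e^{-s\theta_i})\Big)^N=\Big(1-\frac{\Phi(s)}N\Big)^N\le e^{-\Phi(s)}.
\]
Lemma~\ref{scalar} now bounds \eqref{lap} by $1/e$.
\end{proof}

We shall also have to pass from the entropy of a random set to that of a random element of it. The random ordering used for this is familiar from Radhakrishnan's proof of Bregman's theorem \cite{R}.

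\begin{Lemma}\label{order}
Let $J$ be a random $r$-element subset of $[n]$, and put $x_m=\mathbb P(m\in J)/r$. Then
\[
H(J)+\log r!\le rH(x)+\sum_{s=0}^{r-1}\sum_{m=1}^nx_m\log(1-sx_m).
\]
\end{Lemma}

\begin{proof}
List the elements of $J$ in uniformly random order as $m_1,\dots,m_r$. Each has distribution $x$. By the chain rule, the left hand side is $\sum_{s=0}^{r-1}(H(x)-M_s)$, where $M_s$ is the mutual information between $m_{s+1}$ and $(m_1,\dots,m_s)$.

Given $m_{s+1}=m$, the value $m$ does not occur among $m_1,\dots,m_s$. This event has unconditional probability $1-sx_m$. So the relative entropy of the conditional distribution of $(m_1,\dots,m_s)$ with respect to the unconditional one is at least $-\log(1-sx_m)$. Averaging over $m$, we get $M_s\ge-\sum_mx_m\log(1-sx_m)$.
\end{proof}

\section{Noisy quantum channels}\label{quantum}

We keep the POVM and the notation of Section~\ref{dom}. We shall use the Gibbs variational formula
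\begin{equation}\label{gibbs}
\log\sigma_r(e^{z_1},\dots,e^{z_n})=\max_J\Big(H(J)+\E\sum_{m\in J}z_m\Big),
\end{equation}
where $J$ runs over the random $r$-element subsets of $[n]$.

\begin{Lemma}\label{dual}
Let $\Pi$ be an orthogonal projection of rank $r\ge1$, let $a$ be as in \eqref{ab}, and put
\[
\beta=\sum_{s=0}^{r-1}\sum_ia_i\log\Big(\frac{\tau_i}{a_i}-s\Big)-\frac re-\log r!.
\]
For all $u\in\R^k$, writing $t_i=e^{u_i}$, we have
\[
\sum_Ip_I\log\sigma_r(t_I)\ge r\sum_ia_iu_i+\beta.
\]
\end{Lemma}

\begin{proof}
If $r=n$, then $\tau_i=na_i$ and $\beta=-n/e$, while the left hand side is $\sum\tau_iu_i$ by \eqref{marg}.

Let $N=n-r\ge1$, so that $\tau_i=ra_i+Nb_i$. Substitute $m=r-s$ in the definition of $\beta$. By Lemmas~\ref{neg} and~\ref{compare}, it is enough to prove that
\begin{equation}\label{need}
\E\log\sigma_r(t_\xi)\ge r\sum_ia_iu_i+\sum_{m=1}^r\bigg(\sum_ia_i\log\Big(m+\frac{Nb_i}{a_i}\Big)-\frac1e\bigg)-\log r!
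\end{equation}
for arbitrary $a,b\in\Delta_k$, where $\xi=(\xi_1,\dots,\xi_n)$ is as in Lemma~\ref{compare}. Both sides are continuous in $a$ and $b$, so we may assume that these have positive entries.

Shuffle $\xi$ uniformly to get a list $\zeta$. Let $\pi_m$ be the position of $\xi_m$, and let $J=\{\pi_1,\dots,\pi_r\}$. Applying \eqref{gibbs} to the conditional distribution of $J$ given $\zeta$, we get
\[
\E\log\sigma_r(t_\xi)=\E\log\sigma_r(t_\zeta)\ge r\sum_ia_iu_i+H(J\mid\zeta).
\]
Given $\zeta$ and $J$, all orderings $(\pi_1,\dots,\pi_r)$ of $J$ are equally likely. Thus
\[
H(J\mid\zeta)+\log r!=\sum_{m=1}^rH(\pi_m\mid\zeta,\pi_{m+1},\dots,\pi_r).
\]
Condition on the positions $\pi_{m+1},\dots,\pi_r$ and on the entries there, and delete them. What remains is a uniformly shuffled list of $m$ samples from $a$ and $N$ samples from $b$. Lemma~\ref{hidden} therefore applies to the $m$-th term, and \eqref{need} follows.
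\end{proof}

We can now prove the main theorem. Parts (1) and (2) are the content of \cite[Theorem 2.4]{F}. For rank-one POVMs, they can also be derived from Lyons's monotone coupling of determinantal measures \cite{Ly}. The new point is that (3) and (4) can be had at the same time. The sum over $i$ in (3) is known as the \emph{observational entropy} of $\rho$ \cite{BSS}.

\begin{Th}\label{main}
Let $E_1,\dots,E_k\in M_n(\C)$ be a POVM. To every density matrix $\rho\in M_n(\C)$ one can assign vectors $x_I(\rho)\in\Delta_n$ $(I\in[k]^n)$ with the following properties, where $a_i=\tr E_i\rho$ and $\mu$ is the spectrum of $\rho$.
\begin{enumerate}
\item[(1)] $x_I(\rho)\prec\mu$ for all $I$.
\item[(2)] $\sum_Ip_IT_Ix_I(\rho)=a$.
\item[(3)] $\sum_Ip_IH(x_I(\rho))\ge\sum_ia_i\log(\tau_i/a_i)-1/e$.
\item[(4)] Let $\rho_1,\dots,\rho_l$ be any density matrices, let $A=(\tr E_i\rho_j)$, and let $X_I$ have columns $x_I(\rho_1),\dots,x_I(\rho_l)$. Then $A=\sum_Ip_IT_IX_I$, and for every $q\in\Delta_l$ we have
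\[
\sum_Ip_I\Info(X_I,q)\le\Info(A,q)+\frac1e.
\]
\end{enumerate}
\end{Th}

\begin{proof}
First let $\rho=\Pi/r$, where $\Pi$ is a projection of rank $r$. Let $\kappa=(\kappa_I)$ run over all families of probability distributions on the $r$-element subsets of $[n]$. For $u\in\R^k$, put
\[
L(\kappa,u)=\sum_Ip_I\Big(H(\kappa_I)+\E_{J\sim\kappa_I}\sum_{m\in J}u_{i_m}\Big)-r\sum_ia_iu_i.
\]
By \eqref{gibbs} and Lemma~\ref{dual}, we have $\max_\kappa L(\kappa,u)\ge\beta$ for every $u$. The function $L$ is affine in $u$, and it is continuous and concave in $\kappa$, which runs over a compact convex set. By the minimax theorem \cite{Si}, there is a single $\kappa$ such that $L(\kappa,u)\ge\beta$ for all $u$.

For this $\kappa$, put $x_{I,m}=\mathbb P_{J\sim\kappa_I}(m\in J)/r$. Then $x_I\in\Delta_n$ has all coordinates $\le1/r$, which is (1). Since $L(\kappa,\cdot)$ is affine and bounded below, its linear part vanishes, which is (2). Its constant term gives $\sum p_IH(\kappa_I)\ge\beta$.

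Fix $i$. By \eqref{marg}, the weights $p_I/\tau_i$ form a probability distribution on the pairs $(I,m)$ with $i_m=i$. By (2), the mean of $x_{I,m}$ under this distribution is $a_i/\tau_i$. For $0\le s\le r-1$, the function $x\log(1-sx)$ is concave on $[0,1/r]$. Jensen's inequality, summed over $i$, yields
\[
\sum_Ip_I\sum_mx_{I,m}\log(1-sx_{I,m})\le\sum_ia_i\log\Big(1-\frac{sa_i}{\tau_i}\Big).
\]
Together with Lemma~\ref{order}, this gives
\[
r\sum_Ip_IH(x_I)\ge\beta+\log r!-\sum_{s=0}^{r-1}\sum_ia_i\log\Big(1-\frac{sa_i}{\tau_i}\Big)=r\sum_ia_i\log\frac{\tau_i}{a_i}-\frac re,
\]
which is (3).

To pass to general states, consider any family $x=(x_I)$ of vectors in $\Delta_n$. Put $a(x)=\sum p_IT_Ix_I$ and
\begin{align*}
G(x)&=\sum_ia(x)_i\log\frac{\tau_i}{a(x)_i}-\sum_Ip_IH(x_I)\\
&=\sum_{I,m}p_Ix_{I,m}\log\frac{x_{I,m}}{a(x)_{i_m}/\tau_{i_m}}.
\end{align*}
By \eqref{marg}, this is the relative entropy of two probability distributions on the pairs $(I,m)$, namely $p_Ix_{I,m}$ and $p_Ia(x)_{i_m}/\tau_{i_m}$. Both depend linearly on $x$. Hence $G$ is nonnegative and convex. In the presence of (2), condition (3) says that $G\le1/e$.

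Now let $\rho$ have eigenvalues $\mu_1\ge\dots\ge\mu_n$, and put $\mu_{n+1}=0$. Let $\Pi_r$ project onto the span of the first $r$ vectors of a corresponding eigenbasis. Then $\rho=\sum_r\alpha_r\Pi_r/r$ is a convex combination, with $\alpha_r=r(\mu_r-\mu_{r+1})$. Define
\[
x_I(\rho)=\sum_r\alpha_r\,x_I(\Pi_r/r).
\]
Any $s$ coordinates of this vector have sum at most $\sum_r\alpha_r\min(s,r)/r=\mu_1+\dots+\mu_s$, so (1) holds. Property (2) follows by linearity, and (3) by the convexity of $G$.

The first claim in (4) is immediate from (2). For the second, put $\bar x=\sum_jq_jx(\rho_j)$. The terms involving $\log\tau_i$ cancel in the Jensen gap of $G$, and we obtain
\[
\sum_Ip_I\Info(X_I,q)-\Info(A,q)=\sum_jq_jG(x(\rho_j))-G(\bar x)\le\frac1e.\qedhere
\]
\end{proof}

In the language of \cite{F}, we have the following.

\begin{Cor}\label{noisy}
Let $K_1,\dots,K_l\subseteq\Delta_n$ be convex and permutation invariant, and let the spectrum of $\rho_j$ lie in $K_j$ for each $j$. Then $A=(\tr E_i\rho_j)$ is a convex combination $\sum p_IA_I$ of transition matrices of the $(K_1,\dots,K_l)$-noisy classical channel such that, for every $q$,
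\[
\Info(A,q)\le\sum_Ip_I\Info(A_I,q)\le\Info(A,q)+\frac1e\le\chi+\frac1e.
\]
\end{Cor}

\begin{proof}
Take $A_I=T_IX_I$. By Theorem~\ref{main}(1), the $j$-th column of $X_I$ lies in $K_j$, which is what the noisy classical channel requires. The three inequalities follow, in turn, from the convexity of $\Info(\cdot,q)$, from Theorem~\ref{main}(4) with data processing, and from Holevo's inequality.
\end{proof}

\section{Limits of classical simulation}\label{limits}

In this section, an \emph{$n$-row decomposition} of $A$ is a convex combination $A=\sum p_\la A_\la$, with all $p_\la>0$, of stochastic matrices having at most $n$ nonzero rows each. Every classical simulation with $n$ states gives one, with $A_\la=T_\la X_\la$ and $\Info(A_\la,q)\le\Info(X_\la,q)$.

Both examples below come from an orthogonal projection $P$ of rank $n$ on a coordinate space. The matrices $E_i=P\be_i\be_i^*P$ form a POVM on the range of $P$. For a unit vector $\psi$ in this range, we have $\tr E_i\psi\psi^*=|\psi_i|^2$.

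\subsection{Optimality of the constant}

\begin{Th}\label{sharp}
For every $C<1/e$, there is an $n$ and a quantum transition matrix $A$ of level $n$ such that, for uniform $q$, every $n$-row decomposition satisfies
\[
\sum_\la p_\la\Info(A_\la,q)>\Info(A,q)+C.
\]
\end{Th}

\begin{proof}
Let $d$ be a large prime. Inputs and outputs will both be the $k=d^2$ points of the plane $\mathbb F_d^2$. For a line $\theta$ through the origin, let $\Pi_\theta$ be the operator that averages a function on the plane over the cosets of $\theta$. Let $\Pi_0$ average over the whole plane. The operators $\Pi_\theta-\Pi_0$ are pairwise orthogonal projections of rank $d-1$.

Choose a set $\Theta$ of $\lfloor(1-1/e)d\rfloor$ such lines, and put
\[
P=\sum_{\theta\in\Theta}(\Pi_\theta-\Pi_0),\qquad n=|\Theta|(d-1),\qquad c=\frac{|\Theta|}d,\qquad\eta=1-\frac nk.
\]
As $d\to\infty$, we have $c\to1-1/e$ and $\eta\to1/e$. The diagonal entries of $P$ equal $1-\eta$. Every other entry is $(1-c)/d$ or $-c/d$, so
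\begin{equation}\label{twoval}
P_{ij}^2=\frac{c(1-c)}{d^2}+\frac{1-2c}d\,P_{ij}\qquad(i\ne j).
\end{equation}
Let $\rho_j$ be the pure state in the direction of $P\be_j$. Then $a_{ij}=P_{ij}^2/(1-\eta)$. Thus $A$ is doubly stochastic, with diagonal entries $1-\eta$ and trace $n$.

Take an $n$-row decomposition, and let $R_\la$ be the set of nonzero rows of $A_\la$. Since $\tr A_\la\le|R_\la|\le n=\tr A$, equality holds for all $\la$. So $|R_\la|=n$, and the $j$-th column of $A_\la$ is $\be_j$ for each $j\in R_\la$.

Draw $\la$ according to $p$, draw $j$ uniformly and independently, and draw $i$ from the $j$-th column of $A_\la$. Then $i\in R_\la$ always, and $i=j$ exactly when $j\in R_\la$. The conditional probability of $j$ given $i$ is $a_{ij}$, and
\[
\sum_\la p_\la\Info(A_\la,q)-\Info(A,q)=H(j\mid i)-H(j\mid i,\la).
\]

Fix $0<\epsilon<1$, and let $y_\la$ be the indicator vector of the complement of $R_\la$. Call $i$ \emph{bad} for $\la$ if $|(Py_\la)_i|>\epsilon d$, and \emph{good} otherwise. As $\|Py_\la\|^2\le d^2$, at most $\epsilon^{-2}$ points are bad for each $\la$. For $i\in R_\la$, equation \eqref{twoval} gives
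\[
\frac1\eta\sum_{j\notin R_\la}a_{ij}=\frac{c(1-c)}{1-\eta}+\frac{1-2c}{\eta(1-\eta)}\cdot\frac{(Py_\la)_i}d.
\]
The left hand side is always at most 1. The first term on the right tends to $1/e$, and $|1-2c|/(\eta(1-\eta))$ tends to a limit smaller than $1.2$. So, for large $d$, the expression is at most $\eta+2\epsilon$ whenever $i$ is good.

For $i\in R_\la$, define
\[
g(\la,i,j)=\begin{cases}
1/\eta&\text{if }j\notin R_\la,\\
1&\text{if $j=i$ and $i$ is good},\\
\epsilon&\text{if $j=i$ and $i$ is bad},\\
0&\text{otherwise}.
\end{cases}
\]
Whether $i$ is good or bad, we have $\sum_ja_{ij}g(\la,i,j)\le1+2\epsilon$. By the nonnegativity of relative entropy,
\[
H(j\mid i,\la)\le-\E\log(a_{ij}g)+\log(1+2\epsilon)=H(j\mid i)-\E\log g+\log(1+2\epsilon).
\]
Finally, $j$ is uniform given $\la$, so
\[
\E\log g\ge\eta\log\frac1\eta-\frac{\log(1/\epsilon)}{\epsilon^2k}.
\]
This lower bound does not depend on the decomposition, and it tends to $1/e$ as $d\to\infty$. It remains to choose $\epsilon$ with $1/e-\log(1+2\epsilon)>C$, and then to take $d$ large.
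\end{proof}

\subsection{Failure of the termwise Holevo bound}

A matrix with at most $n$ nonzero rows carries at most $\log n$ nats. For the individual terms of a decomposition, this trivial bound cannot be improved, however small $\chi$ is.

\begin{Th}\label{counter}
Let $n\ge2$ and $\epsilon>0$. There is an $(n+1)\times2n$ quantum transition matrix $A$ of level $n$, given by pure states, and a distribution $q$ with positive entries, such that $\chi<\epsilon$ but every $n$-row decomposition of $A$ has a term with $\Info(A_\la,q)>\log n-\epsilon$.
\end{Th}

\begin{proof}
Let $0<\delta<1$. Index the coordinates of $\C^{n+1}$, and the outputs, by $0,1,\dots,n$. Let $P$ project onto the orthogonal complement of $(-\delta,1,\dots,1)$. For $j\in[n]$, let $\rho_j$ and $\rho_{n+j}$ be the pure states in the directions of $\be_0+\delta\be_j$ and $P\be_j$, respectively. Both vectors lie in the range of $P$. Put $q_j=(1-\delta)/n$ and $q_{n+j}=\delta/n$. As $\delta\to0$, the average state tends to $\be_0\be_0^*$, so $\chi\to0$.

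We have $a_{j,n+j}=P_{jj}=1-1/(n+\delta^2)$, whence $\sum_{j=1}^na_{j,n+j}>n-1$. In any $n$-row decomposition, some $A_\la$ satisfies the same strict inequality. Rows $1,\dots,n$ of this $A_\la$ are all nonzero, so its row 0 is zero.

For $j\in[n]$, the $j$-th column of $A$ is supported on $\{0,j\}$, and hence so is that of $A_\la$. The latter column is therefore $\be_j$. Thus $A_\la$ transmits the first $n$ inputs without error. Since mutual information is concave in $q$, we get $\Info(A_\la,q)\ge(1-\delta)\log n$. Now take $\delta$ small.
\end{proof}

\section{Future research}\label{future}

Theorem~\ref{counter} rules out a termwise unification of \cite{FW} with Holevo's inequality, but an averaged one remains possible. Given $q$, does every quantum transition matrix of level $n$ have an $n$-row decomposition with
\[
\sum_\la p_\la\Info(A_\la,q)\le\chi\,?
\]
Such a statement would contain both results. We have neither proved nor disproved it. Corollary~\ref{noisy} shows that it can fail by at most $1/e$, and that it holds whenever $\chi-\Info(A,q)\ge1/e$. It also holds, even termwise, when $\sum q_j\rho_j=\mathbf 1/n$, as \cite[Theorem 2.4]{F} already implies.

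The examples in Theorem~\ref{sharp} have $n\to\infty$. It would be interesting to know the optimal constant in \eqref{intro} for a fixed $n$, starting with the qubit.

\end{document}
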